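\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{corB}{Corollary B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\HQM}{\operatorname{HQM}}
\newcommand{\Bow}{\operatorname{Bow}}
\newcommand{\Per}{\operatorname{Per}}

\title[Potentials for quasimorphisms]{Potentials for Quasimorphisms: Measure, Category and Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

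\begin{document}

\begin{abstract}
Carrasco and Rodr\'iguez-Hertz represented the quasimorphisms of the fundamental group of a compact negatively curved space by Bowen functions, defined almost everywhere for a reference measure. We determine how regular such a representation can be. For every non-elementary hyperbolic group, one Borel function serves for all invariant measures at once, and taking periods gives a Banach isomorphism. In general, no Borel function serves on a residual set. A continuous function always exists if the error may tend to infinity, however slowly.

As a consequence we obtain a quasi-Bernoulli measure on two symbols that is not Gibbs for any continuous, or even Borel, potential. We also prove the Central Limit Theorem for quasimorphisms with respect to the Liouville measure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

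This article concerns the functions that represent quasimorphisms dynamically. A quasimorphism of a group $\Gamma$ is a map $L:\Gamma\to\R$ with finite defect $\|\delta L\|=\sup_{\gamma,\eta}|L(\gamma\eta)-L(\gamma)-L(\eta)|$. It lies within $\|\delta L\|$ of a unique homogeneous quasimorphism, that is, one with $L(\gamma^n)=nL(\gamma)$ for $n\in\Z$. Homogeneous quasimorphisms are conjugation invariant. Given a finite generating set $\mathcal S$, they form a Banach space $\HQM(\Gamma)$ under the norm $\|L\|=\max_{\mathcal S}|L|+\|\delta L\|$. This space is isomorphic to the space of quasimorphisms modulo bounded functions, and modulo homomorphisms it is the kernel of $H^2_{\mathrm b}(\Gamma;\R)\to H^2(\Gamma;\R)$.

Let $\Gamma$ be the fundamental group of a closed hyperbolic manifold or, more generally, of a compact locally $\mathrm{CAT}(-1)$ space. Carrasco and Rodr\'iguez-Hertz \cite[Theorem A]{CRH} proved that $\HQM(\Gamma)$ is isomorphic to the space of antisymmetric weak Bowen functions of the geodesic flow, modulo Liv\v{s}ic coboundaries. Their functions depend on a fully supported invariant measure, and are defined only almost everywhere for it. They can treat countably many measures together, and they leave open whether one function can serve for all invariant measures \cite[\S6.6]{CRH}. Beyond this lies the statement one would most like to have: that every quasimorphism comes from a \emph{continuous} Bowen function. We solve the first problem affirmatively and disprove the second statement.

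\medskip
\paragraph{\textbf{One potential for all measures}}
Throughout, $\Gamma$ is a non-elementary hyperbolic group, possibly with torsion, and $(g_t)$ is its geodesic flow on the compact space $\E=\Gamma\backslash\G$. The flip is denoted by $I$. For a closed negatively curved manifold $M$ one takes $\G=T^1\widetilde M$ and $\E=T^1M$. Each $L\in\HQM(\Gamma)$ determines continuous functions $B^L_t:\E\to\R$. Up to a bounded error, $B_t^L(x)$ is the value of $L$ on the loop obtained by closing up the orbit segment from $x$ to $g_tx$. Precise definitions are in Section \ref{sec:flow}. We write $S_t\varphi(x)=\int_0^t\varphi(g_sx)\,ds$, and call $\varphi$ antisymmetric if $\varphi\circ I=-\varphi$.

\begin{definition}
A bounded Borel function $\varphi$ on $\E$ is a \emph{potential for $L$} on an invariant set $Z$ if
\[
\sup_{x\in Z,\ t\ge0}|S_t\varphi(x)-B^L_t(x)|<\infty .
\]
An invariant Borel set is \emph{total} if it has measure one for every invariant probability.
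\end{definition}

Let $\Bow_a(\E)$ be the space of antisymmetric bounded Borel functions that have the Bowen property on some total set. Write $\varphi\sim\psi$ if $S_t(\varphi-\psi)=u-u\circ g_t$ on a total set, for all $t\ge0$, with $u$ bounded and Borel. A total set contains every closed orbit, so these classes can be integrated along closed orbits. If $\gamma$ has infinite order, choose $x\in\G$ and $\tau>0$ with $\gamma x=g_\tau x$, and put $\Per\varphi(\gamma)=S_\tau\varphi(x)$. Put $\Per\varphi(\gamma)=0$ if $\gamma$ has finite order.

\begin{maintheorem}\label{thm:A}
Let $\Gamma$ be a non-elementary hyperbolic group. Every $L\in\HQM(\Gamma)$ has an antisymmetric potential on a total set, and
\[
\Per:\Bow_a(\E)/\!\sim\ \longrightarrow\ \HQM(\Gamma)
\]
is a Banach isomorphism.
\end{maintheorem}

The proof uses no symbolic dynamics, and it gives \cite[Theorem A]{CRH} as well; see Theorem \ref{thm:iso} and Remark \ref{rem:compare}.

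\medskip
\paragraph{\textbf{The exceptional set cannot be removed}}
The total set in Theorem \ref{thm:A} cannot be replaced by $\E$. For some $L$ it is necessarily meagre, and the obstruction is algebraic.

\begin{maintheorem}\label{thm:B}
Let $L\in\HQM(\Gamma)$. Suppose that, for some bounded Borel function $\varphi$, the quantity $\limsup_{t\to\infty}(S_t\varphi-B_t^L)$ is finite on a non-meagre subset of $\E$. Then
\[
\|\delta L\|\le 6\,\|\delta(L|_N)\|\qquad\text{for every infinite normal subgroup }N\triangleleft\Gamma .
\]
The quasimorphisms having a potential on a residual set lie in a closed subspace of $\HQM(\Gamma)$ of infinite codimension. They include the period functions of all continuous antisymmetric Bowen functions.
\end{maintheorem}

For example, map a closed surface group of genus at least two onto the free group $F_2$, and pull back any element of $\HQM(F_2)$ that is not a homomorphism. The result has no Borel potential on $T^1M$.

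The closest earlier results are the abelian Liv\v{s}ic theorem of Gogolev and Rodr\'iguez-Hertz \cite{GRH} and its extension by Pollicott and Sharp \cite{PS} to transitive regular covers. They concern H\"older functions whose periods vanish on a normal subgroup. We borrow from them the idea that deck transformations of a transitive cover shift a transfer function by constants. Here the transfer function is an upper limit, and Baire category takes the place of continuity.

\medskip
\paragraph{\textbf{Quasi-Bernoulli measures}}
A probability $\mu$ on $\{0,1\}^{\mathbb N}$ is \emph{quasi-Bernoulli} if $\mu[uv]\asymp\mu[u]\mu[v]$, uniformly in the words $u,v$. It is \emph{Gibbs} for $\varphi$ if, for some $P$, one has $\mu[x_0\ldots x_{n-1}]\asymp e^{S_n\varphi(x)-nP}$ uniformly in $x$ and $n$, where $S_n$ is the Birkhoff sum. Whether every quasi-Bernoulli measure is Gibbs for a continuous potential was asked in 2011 \cite{MO}. Cuneo \cite{Cun} asked whether an almost additive sequence of bounded variation is always within bounded distance of the Birkhoff sums of a continuous function. He also asked whether it is always within $o(n)$ of those of a continuous Bowen function. Holanda and Santana \cite{HS} showed that these two questions are equivalent for transitive subshifts of finite type. Counterexamples were known for H\"older potentials \cite{BKM,HS}. All three questions have negative answers.

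\begin{corB}
On every infinite irreducible subshift of finite type there is a quasimorphism $\ell$ on words such that, for every real Borel function $\varphi$,
\[
\sup_n|S_n\varphi(x)-\ell(x_0\ldots x_{n-1})|=\infty\qquad\text{for a residual set of }x.
\]
There is a shift-invariant quasi-Bernoulli measure on $\{0,1\}^{\mathbb N}$ that is not Gibbs for any Borel function.
\end{corB}

Here a quasimorphism on words is a function with $\ell(uv)-\ell(u)-\ell(v)$ bounded. On two symbols the example is explicit. Delete blocks $00$ and $111$ from $w$ until none remain. Then $\ell(w)$ is the number of maximal runs of ones of length one, minus the number of length two.

\medskip
\paragraph{\textbf{Continuous potentials}}
Cuneo \cite{Cun} proved that almost additive sequences of continuous functions are within $o(n)$ of continuous Birkhoff sums. Cantrell, Mart\'inez-Granado and Reyes \cite{CMR} constructed continuous reparameterizations of the geodesic flow whose periods are the translation lengths of a given hyperbolic metric on $\Gamma$. We find the optimal error.

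\begin{maintheorem}\label{thm:C}
Let $\omega:[0,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There is a linear map $L\mapsto\varphi_L$ from $\HQM(\Gamma)$ to the continuous antisymmetric functions on $\E$ such that
\[
|S_t\varphi_L(x)-B^L_t(x)|\le C\|L\|\,\omega(t)\qquad\text{for all }x\in\E,\ t\ge0 .
\]
\end{maintheorem}

By Theorem \ref{thm:B}, this fails for bounded $\omega$. The corresponding statement holds for every continuous map of a compact space (Theorem \ref{thm:cont}).

\medskip
\paragraph{\textbf{Central Limit Theorem}}
In \cite[Theorem C]{CRH} the Central Limit Theorem is proved for a Markov measure, and the case of the Liouville measure is raised as a problem \cite[\S9]{CRH}. Their martingale method extends with one further estimate.

\begin{maintheorem}\label{thm:D}
Let $M$ be a closed negatively curved manifold and let $\mu$ be the equilibrium state of a H\"older function on $T^1M$, for instance the Liouville measure. If $\varphi$ is a $\mu$-weak Bowen function not cohomologous to a constant, then there is $\sigma>0$ such that
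\[
\frac{S_t\varphi-t\int\varphi\,d\mu}{\sigma\sqrt t}\ \longrightarrow\ \mathcal N(0,1)
\]
in distribution under $\mu$. This applies to the potential given by Theorem \ref{thm:A} for any $L\ne0$, and so the same limit holds with $B_t^L$ in place of $S_t\varphi$.
\end{maintheorem}

We do not characterize the individual quasimorphisms that have a continuous potential: Theorem \ref{thm:B} gives only a necessary condition. Nor do we claim that the constant $6$ is optimal.

\section{The geodesic flow and its quasicocycles}\label{sec:flow}

\subsection{Geodesic flows}
Let $\partial^2\Gamma$ be the space of ordered pairs of distinct points of $\partial\Gamma$.

\begin{definition}
A \emph{geodesic flow} for $\Gamma$ consists of a proper metric space $\G$ with base point $o$, an isometric action of $\Gamma$, a continuous flow $(g_t)$ and an isometric involution $I$, such that:
\begin{enumerate}
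\item $g_t$ and $I$ commute with $\Gamma$, and $Ig_t=g_{-t}I$;
\item $\gamma\mapsto\gamma o$ is a quasi-isometry;
\item the curves $t\mapsto g_tx$ are uniform quasi-geodesics, and taking their endpoints induces a homeomorphism $\G/\R\to\partial^2\Gamma$.
\end{enumerate}
\end{definition}

Such a flow exists for every hyperbolic group \cite[8.3.C]{Gro}, \cite[Theorem 60]{Min}. The usual geodesic flows in negative curvature are examples. We fix one, and identify functions on $\E$ and subsets of $\E$ with their lifts to $\G$. The projections from $\G$ to $\E$ and to $\partial^2\Gamma$ are continuous and open. Until Section \ref{sec:clt}, the constant $C$ and the constants in $O(\cdot)$ depend only on the flow and on $\mathcal S$.

Fix $R_0$ such that the open balls $B(\gamma o,R_0)$ cover $\G$ and $d(x,Ix)\le R_0$ for all $x$. An \emph{$R$-segment in $Z$ from $a$ to $b$} is a pair $(x,t)$ with
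\[
x\in Z,\qquad t\ge0,\qquad d(x,a)\le R,\qquad d(g_tx,b)\le R .
\]

We use the following standard fact \cite[\S8.2]{Gro}, \cite{Tuk}. If a subgroup of $\Gamma$ has limit set $\partial\Gamma$, then the pairs $(\gamma^-,\gamma^+)$ of fixed points of its elements of infinite order are dense in $\partial^2\Gamma$. In particular, closed orbits are dense in $\E$.

\begin{lemma}\label{lem:geom}
There are $R_1\ge R_0$ and $R_2\ge 2R_1$ with the following properties.
\begin{enumerate}
\item If $Z\subset\G$ is dense, any two points of $\G$ are joined by an $R_1$-segment in $Z$.
\item If three $R_1$-segments join $a,b,c$ pairwise, they all pass within $R_2$ of a common point.
\item For every infinite normal subgroup $N$, the action of $N\times\R$ on $\G$ is topologically transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix three distinct points of $\partial\Gamma$. By hyperbolicity there is $K$ such that each $\eta\in\Gamma$ has Gromov product at most $K$, based at the identity, with one of them. Translating, for any $\gamma,\eta\in\Gamma$ we find $\xi,\xi'\in\partial\Gamma$ with $(\xi|\eta)_\gamma\le K$ and $(\gamma|\xi')_\eta\le K$. If $\gamma$ and $\eta$ are far apart, then $\xi\ne\xi'$, and by the Morse lemma the flow line from $\xi$ to $\xi'$ passes uniformly close to $\gamma o$ and then to $\eta o$. Otherwise a segment with $t=0$ will do. Finally, perturb the initial point into $Z$.

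(2) This is the thinness of quasi-geodesic triangles.

(3) The limit set of $N$ is non-empty, closed and $\Gamma$-invariant, so it is $\partial\Gamma$. Let $U_1\times V_1$ and $U_2\times V_2$ be non-empty open boxes in $\partial^2\Gamma$. Choose $n\in N$ with $n^-\in U_1$ and $n^+\in V_2$, and points $\xi\in U_2\setminus\{n^+\}$ and $\zeta\in V_1\setminus\{n^-\}$. For large $j$, the pair $(n^{-j}\xi,\zeta)$ lies in $U_1\times V_1$ and is sent by $n^j$ into $U_2\times V_2$. So $N$ is topologically transitive on $\partial^2\Gamma=\G/\R$.
\end{proof}

\subsection{The quasicocycle of a quasimorphism}
Choose a continuous $\rho:\G\to[0,1]$, vanishing outside $B(o,R_0)$, with $\sum_\gamma\rho(\gamma^{-1}x)=1$. For $L\in\HQM(\Gamma)$ set
\[
\Lambda(x,y)=\sum_{\gamma,\eta\in\Gamma}\rho(\gamma^{-1}x)\rho(\eta^{-1}y)L(\gamma^{-1}\eta),\qquad B_t(x)=B^L_t(x)=\Lambda(x,g_tx).
\]
The function $\Lambda$ is continuous, $\Gamma$-invariant and linear in $L$, and $\Lambda(y,x)=-\Lambda(x,y)$. Moreover,
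\begin{gather}
|\Lambda(x,z)-\Lambda(x,y)-\Lambda(y,z)|\le\|\delta L\|,\label{eq:tri}\\
|\Lambda(x,y)-\Lambda(x',y')|\le C_R\|L\|\quad\text{if }d(x,x'),\,d(y,y')\le R,\label{eq:move}\\
\Lambda(\gamma o,\eta o)=L(\gamma^{-1}\eta)+O(\|L\|).\label{eq:orbit}
\end{gather}
The first line is an average of the defining inequality for $L$. The other two follow from that inequality and from $|L(\gamma)|\le|\gamma|_{\mathcal S}\|L\|$. In particular,
\begin{equation}\label{eq:B}
|B_{s+t}-B_s-B_t\circ g_s|\le\|\delta L\|,\qquad B_t(Ig_tx)=-B_t(x)+O(\|L\|).
\end{equation}

\begin{lemma}\label{lem:unique}
If the functions $B_t^L$, $t\ge0$, are uniformly bounded on a dense set, then $L=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:geom}(1), \eqref{eq:move} and \eqref{eq:orbit}, $L$ is bounded. It is also homogeneous.
\end{proof}

\subsection{Weak Bowen functions}
For a bounded Borel function $\varphi$ on $\E$, the \emph{weight} of a segment $(x,t)$ is $S_t\varphi(x)$. Let $V_R(\varphi,Z)$ be the supremum, over $a,b\in\G$, of the differences between the weights of two $R$-segments in $Z$ from $a$ to $b$. We say that $\varphi$ has the \emph{Bowen property on $Z$} if $V_R(\varphi,Z)<\infty$ for all $R$.

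\begin{definition}
Let $\M$ be a family of invariant probabilities. An invariant Borel set is \emph{$\M$-full} if it has measure one for all $\mu\in\M$. A bounded Borel function is an \emph{$\M$-weak Bowen function} if it has the Bowen property on an $\M$-full set. It is a \emph{coboundary} if $S_t\varphi=u-u\circ g_t$ on an $\M$-full set, for all $t\ge0$, with $u$ bounded and Borel. We write $\Bow_a^\M(\E)$ for the antisymmetric $\M$-weak Bowen functions, with the seminorm
\[
\|\varphi\|_{B}=\inf_{Z\ \M\text{-full}}\Big(\sup_Z|\varphi|+V_{R_2}(\varphi,Z)\Big).
\]
The quotient by coboundaries, $\Bow_a^\M(\E)/\!\sim$, carries the quotient seminorm.
\end{definition}

When $\M$ consists of all invariant probabilities, this is the space of Theorem \ref{thm:A}.

\begin{remark}\label{rem:compare}
In \cite{CRH} the Bowen property is tested on segments that stay $\varepsilon$-close in $\E$, for a small $\varepsilon$. In negative curvature this gives the same functions and an equivalent norm. Indeed, such segments lift to $\varepsilon$-close segments in $\G$. Conversely, two $R$-segments with the same ends become $\varepsilon$-close after a time shift, once end pieces of bounded length are discarded. Also, \cite{CRH} asks only that $\varphi\circ I\sim-\varphi$. Replacing $\varphi$ by $(\varphi-\varphi\circ I)/2$ makes this an equality, without changing the class or increasing the norm.
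\end{remark}

\section{Potentials for almost additive sequences}\label{sec:abstract}

In this section $T$ is a measurable map of a measurable space $X$, we write $S_n\varphi=\sum_{i<n}\varphi\circ T^i$, and $\|\cdot\|$ is the supremum norm. Let $(f_n)_{n\ge1}$ be bounded measurable functions with
\[
\|f_{n+m}-f_n-f_m\circ T^n\|\le D\qquad(n,m\ge1).
\]
Put $f_0=0$ and $A=\|f_1\|+D$. We start from the averages used in \cite[\S6.6]{CRH},
\[
\zeta_N=\frac1N\sum_{k=1}^N(f_k-f_{k-1}\circ T).
\]
Each term of this sum is bounded by $A$. The next estimate is a version of one given there.

\begin{lemma}\label{lem:zeta}
For all $n,N\ge1$ we have $\|S_n\zeta_N-f_n\|\le D+2n^2A/N$.
\end{lemma}

\begin{proof}
Since $\|f_n\|\le nA$, we may assume $n\le N$. Fix $x$ and write $b(i,j)=f_{j-i}(T^ix)$. Then
\[
NS_n\zeta_N(x)=\sum_{i=0}^{n-1}\ \sum_{j=i+1}^{i+N}\big(b(i,j)-b(i+1,j)\big).
\]
For each of the $N-n+1$ indices $j\in[n,N]$, the sum over $i$ telescopes to $b(0,j)-b(n,j)$, which is within $D$ of $f_n(x)$. There remain $n(n-1)$ terms, each bounded by $A$. Hence $|NS_n\zeta_N(x)-Nf_n(x)|\le ND+2n(n-1)A$.
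\end{proof}

\subsection{A potential for all invariant measures}
For one measure, a limit of convex combinations of the $\zeta_N$ can be found by almost minimizing the $L^2$ norm. This is the usual Hilbert space substitute for Koml\'os' theorem; compare \cite[Lemma A1.1]{DS}. We run this minimization on each orbit separately, with time averages in place of integrals.

\begin{theorem}\label{thm:borel}
There are a measurable function $f$ with $\|f\|\le A$ and a measurable set $Z$ with $TZ\subset Z$, such that $\mu(Z)=1$ for every invariant probability $\mu$, and
\[
|S_nf(x)-f_n(x)|\le D\qquad(x\in Z,\ n\ge1).
\]
\end{theorem}

\begin{proof}
Let $\mathcal C_k$ be the set of convex combinations, with rational coefficients, of the $\zeta_N$ with $N\ge k$. Fix an enumeration of $\mathcal C_1$. Let $X_0$ be the set where $\frac1nS_n(\zeta_N\zeta_{N'})$ converges for all $N,N'$. It is measurable, $T^{-1}X_0=X_0$, and by Birkhoff's theorem it has full measure for every invariant probability. For $x\in X_0$,
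\[
q_x(\psi)=\lim_n\tfrac1nS_n(\psi^2)(x)
\]
is a non-negative quadratic form on the span of the $\zeta_N$, and $q_{Tx}=q_x$.

The numbers $m_k(x)=\inf_{\psi\in\mathcal C_k}q_x(\psi)$ increase to a limit $m(x)\le A^2$. Let $k_j(x)$ be the least $k\ge j$ with $m_k(x)>m(x)-4^{-j}$. Then $k_{j+1}(x)\ge k_j(x)$. Let $\psi_j^x$ be the first element $\psi\in\mathcal C_{k_j(x)}$ with $q_x(\psi)<m(x)+4^{-j}$. These choices are measurable in $x$, and $\psi_j^{Tx}=\psi_j^x$. The midpoint of $\psi_j^x$ and $\psi^x_{j+1}$ lies in $\mathcal C_{k_j(x)}$, so the parallelogram law gives
\begin{equation}\label{eq:par}
q_x(\psi_j^x-\psi_{j+1}^x)\le4\big(m(x)+4^{-j}\big)-4\big(m(x)-4^{-j}\big)=8\cdot4^{-j}.
\end{equation}

Define $\varphi_j(x)=\psi_j^x(x)$ on $X_0$, and $\varphi_j=0$ elsewhere. Along the orbit of $x\in X_0$, the function $\varphi_j$ agrees with $\psi_j^x$. So the left side of \eqref{eq:par} is the time average of $(\varphi_j-\varphi_{j+1})^2$ at $x$. Integrating, we obtain
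\[
\int(\varphi_j-\varphi_{j+1})^2\,d\mu\le8\cdot4^{-j}
\]
for every invariant probability $\mu$. Hence $(\varphi_j)$ converges almost everywhere for every such $\mu$.

Put $f=\limsup_j\varphi_j$. Let $Z$ be the set of $x\in X_0$ such that $\varphi_j(T^ix)$ converges for all $i\ge0$. Since $\psi_j^x\in\mathcal C_j$, Lemma \ref{lem:zeta} gives $|S_n\varphi_j-f_n|\le D+2n^2A/j$ on $X_0$. Let $j\to\infty$.
\end{proof}

Taking $f_n(x)=\ell(x_0\ldots x_{n-1})$ on a subshift solves the problem of \cite[\S6.6]{CRH} in the form in which it was posed.

\subsection{Continuous potentials}
The next proof is a quantitative form of the telescoping that underlies \cite{Cun}. Passing from one scale to the next costs a bounded amount, however far apart the two scales are.

\begin{theorem}\label{thm:cont}
Suppose that $X$ is a compact metric space and that $T$ and the $f_n$ are continuous. Let $\omega\ge1$ be non-decreasing and unbounded. There is a continuous function $f$, depending linearly on $(f_n)$, with $\|f\|\le13A$ and
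\[
\|S_nf-f_n\|\le27A\,\omega(n)\qquad(n\ge1).
\]
\end{theorem}

\begin{proof}
Choose integers $M_0=1$ and $M_j\ge2M_{j-1}$ with $\omega(M_j)\ge j+1$. Put $\psi_j=\zeta_{M_j^2}$ and $\theta_j=\psi_{j+1}-\psi_j$. By Lemma \ref{lem:zeta},
\[
\|S_n\psi_j-f_n\|\le3A\quad\text{and}\quad\|S_n\theta_j\|\le6A\qquad(n\le M_j).
\]
Set
\[
\bar\theta_j=\frac1{M_j}S_{M_j}\theta_j,\qquad u_j=\frac1{M_j}\sum_{k=0}^{M_j-1}S_k\theta_j .
\]
Then $\theta_j-\bar\theta_j=u_j-u_j\circ T$, while $\|\bar\theta_j\|\le6A/M_j$ and $\|u_j\|\le6A$. The series $f=\psi_0+\sum_{j\ge0}\bar\theta_j$ converges uniformly, and $\|f\|\le13A$.

Given $n$, let $m$ be least with $M_m\ge n$. Then $m\le\omega(n)$, and
\[
f=\psi_m-\sum_{j<m}(u_j-u_j\circ T)+\sum_{j\ge m}\bar\theta_j .
\]
Therefore $\|S_nf-f_n\|\le3A+12Am+12An/M_m\le27A\,\omega(n)$.
\end{proof}

\section{Proofs of Theorems A and C}

\subsection{From quasimorphisms to potentials}
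We apply Section \ref{sec:abstract} with $T=g_1$ and $f_n=B_n$. By \eqref{eq:B} and \eqref{eq:move}, $D\le\|\delta L\|$ and $A\le C\|L\|$.

\begin{lemma}\label{lem:timeone}
Let $\omega\ge1$ be non-decreasing. Let $f$ be Borel with $|f|\le C\|L\|$, and suppose that on a Borel set $Z_1$,
\[
\Big|\sum_{i<n}f\circ g_i-B_n\Big|\le C\|L\|\,\omega(n)\qquad(n\ge1).
\]
Let $Z_2$ be the set of $x$ with $g_sx\in Z_1$ for Lebesgue almost every $s\in\R$. Then $\varphi=(f-f\circ I)/2$ satisfies $S_t\varphi=B_t+O(\|L\|\omega(t))$ on $Z_2\cap IZ_2$, for all $t\ge0$.
\end{lemma}

\begin{proof}
For $x\in Z_2$ and $n=\lfloor t\rfloor$,
\[
S_tf(x)=\int_0^1\sum_{i<n}f(g_ig_sx)\,ds+O(\|L\|)=\int_0^1B_n(g_sx)\,ds+O(\|L\|\omega(t)).
\]
By \eqref{eq:move}, the last integral is $B_t(x)+O(\|L\|)$. If $x\in IZ_2$, then $Ig_tx\in Z_2$. Hence, by \eqref{eq:B},
\[
S_t(f\circ I)(x)=S_tf(Ig_tx)=-B_t(x)+O(\|L\|\omega(t)).\qedhere
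\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Apply Theorem \ref{thm:cont}, and then Lemma \ref{lem:timeone} with $Z_1=\E$.
\end{proof}

Now take $f$ and $Z_1$ from Theorem \ref{thm:borel}, and take $\omega=1$. The set $Z_2$ is Borel and flow invariant. Every flow-invariant probability is $g_1$-invariant, so $Z_2$ is total by Fubini's theorem. Since $I$ permutes the invariant probabilities, $Z=Z_2\cap IZ_2$ is total too. We have obtained an antisymmetric Borel function $\varphi_L$ with
\begin{equation}\label{eq:pot}
|\varphi_L|\le C\|L\|,\qquad |S_t\varphi_L-B_t^L|\le C\|L\|\ \text{ on the total set }Z.
\end{equation}
By \eqref{eq:move}, $\varphi_L$ has the Bowen property on $Z$, and $V_{R_2}(\varphi_L,Z)\le C\|L\|$.

\subsection{From Bowen functions to quasimorphisms}

\begin{proposition}\label{prop:inverse}
Let $Z=IZ$ be a dense invariant set, and let $\varphi$ be an antisymmetric bounded Borel function with $V=V_{R_2}(\varphi,Z)<\infty$. Then $\varphi$ is a potential on $Z$ for a unique $L\in\HQM(\Gamma)$, and $\|L\|\le C(\sup_Z|\varphi|+V)$. If $Z$ contains all closed orbits, then $L=\Per\varphi$.
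\end{proposition}

\begin{proof}
For each $a,b\in\G$ choose an $R_1$-segment in $Z$ from $a$ to $b$, and let $q(a,b)$ be its weight. Every $R_2$-segment in $Z$ from $a$ to $b$ has weight within $V$ of $q(a,b)$. In particular $|q(\gamma a,\gamma b)-q(a,b)|\le V$.

If $(x,t)$ is an $R_1$-segment from $a$ to $b$, then $(Ig_tx,t)$ is an $R_2$-segment from $b$ to $a$, with the opposite weight. So $|q(a,b)+q(b,a)|\le V$.

Given $a,b,c$, let $p$ be the point given by Lemma \ref{lem:geom}(2) for the three chosen segments. Cutting the first of them near $p$ gives $|q(a,b)-q(a,p)-q(p,b)|\le2V$, and similarly for the other two. Adding these, and using $|q(p,b)+q(b,p)|\le V$, we get
\[
|q(a,b)+q(b,c)-q(a,c)|\le7V .
\]
Thus $Q(\gamma)=q(o,\gamma o)$ has defect at most $8V$. Its homogenization $L$ satisfies $|L-Q|\le8V$ and $\|\delta L\|\le32V$. Flow lines are uniform quasi-geodesics, so $|Q|\le C\sup_Z|\varphi|$ on $\mathcal S$. This proves the bound on $\|L\|$.

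Let $x\in Z$ and $t\ge0$. If $\rho(\gamma^{-1}x)\rho(\eta^{-1}g_tx)>0$, then $(\gamma^{-1}x,t)$ is an $R_0$-segment from $o$ to $\gamma^{-1}\eta o$. Hence $|S_t\varphi(x)-L(\gamma^{-1}\eta)|\le9V$. Averaging over $\gamma,\eta$ gives $|S_t\varphi(x)-B^L_t(x)|\le9V$. Uniqueness follows from Lemma \ref{lem:unique}.

Finally, suppose that $\gamma x=g_\tau x$ with $x\in Z$ and $\tau>0$. Then $S_{n\tau}\varphi(x)=nS_\tau\varphi(x)$. On the other hand, $B_{n\tau}(x)=\Lambda(x,\gamma^nx)$ differs from $nL(\gamma)$ by an amount bounded in $n$. So $L(\gamma)=S_\tau\varphi(x)$. On elements of finite order $L$ vanishes.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $\M$ be an $I$-invariant family of invariant probabilities whose supports have dense union. The map sending $\varphi$ to the quasimorphism of which it is a potential induces a Banach isomorphism $\Bow_a^\M(\E)/\!\sim\ \to\HQM(\Gamma)$.
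\end{theorem}

\begin{proof}
The $\M$-full sets are dense, and they are stable under $I$ and under finite intersections. By Proposition \ref{prop:inverse} and Lemma \ref{lem:unique}, the map is well defined, linear and bounded. By \eqref{eq:pot}, every $L$ has a preimage of seminorm at most $C\|L\|$.

It remains to identify the kernel. A coboundary is a potential for $0$. Conversely, suppose that the functions $S_t\varphi$ are uniformly bounded on an $\M$-full set $Z$. Put $u=\limsup_{t\to\infty}S_t\varphi$ on $Z$, and $u=0$ elsewhere. This function is bounded, and it is Borel because $S_t\varphi$ is continuous in $t$. It satisfies $u=S_t\varphi+u\circ g_t$ on $Z$, so $\varphi$ is a coboundary.

The induced map is therefore a linear bijection, bounded in both directions. In particular the quotient seminorm is a complete norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first claim is \eqref{eq:pot}. For the second, take for $\M$ all invariant probabilities. Total sets contain all closed orbits, and these are dense. So Theorem \ref{thm:iso} applies, and by Proposition \ref{prop:inverse} the isomorphism is $\Per$.
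\end{proof}

\section{The obstruction: proofs of Theorem B and Corollary B}

\subsection{Transitive covers}
We begin with an approximate form of the topological zero--one law.

\begin{lemma}\label{lem:baire}
Let a group $H$ act topologically transitively, by homeomorphisms, on a Polish space $Y$. Let $W$ be a non-meagre invariant Borel set. Then $W$ is residual. If $c:W\to\R$ is Borel and $|c(hy)-c(y)|\le\varepsilon$ for all $h\in H$ and $y\in W$, then there is a closed interval of length at most $\varepsilon$ that contains $c(y)$ for a residual set of $y$.
\end{lemma}

\begin{proof}
A non-meagre Borel set is residual in some non-empty open set. So if $U,U'$ are two such sets, then $hU\cap U'\neq\emptyset$ for some $h$. This gives the first claim. It also shows that $r'-r<\varepsilon$ whenever $\{c<r\}$ and $\{c>r'\}$ are both non-meagre. The infimum of such $r$ and the supremum of such $r'$ are the ends of the required interval.
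\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $Y$ be a Polish space with commuting actions, by homeomorphisms, of a countable group $G$ and of $\mathbb T=\R$ or $\Z$. Write the second action as $(h_t)$. Let $N\triangleleft G$ be such that $N\times\mathbb T$ is topologically transitive, and let $L\in\HQM(G)$. Suppose that $W$ is a non-meagre Borel set, invariant under both actions, and that $F:W\to\R$ is a Borel function such that:
\begin{enumerate}
\item $F\circ h_t-F$ is $G$-invariant for every $t$;
\item $\sup_{k\in G,\,y\in W}|F(ky)-F(y)+L(k)|<\infty$.
\end{enumerate}
Then $\|\delta L\|\le6\|\delta(L|_N)\|$.
\end{proposition}

\begin{proof}
Put $\varepsilon=\|\delta(L|_N)\|$ and
\[
F'(y)=\sup_{n\in N}\big(F(ny)+L(n)\big).
\]
This is a Borel function. By (2), $F'-F$ is bounded, and by (1), $F'\circ h_t-F'=F\circ h_t-F$. So $F'$ also satisfies (1) and (2). Define $c_k(y)=F'(ky)-F'(y)$. Then
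\begin{equation}\label{eq:cocycle}
c_{kl}(y)=c_k(ly)+c_l(y),
\end{equation}
and each $c_k$ is $h_t$-invariant by (1).

For $m\in N$, the number $F'(my)+L(m)=\sup_n\big(F(nmy)+L(n)+L(m)\big)$ is within $\varepsilon$ of $\sup_n\big(F(nmy)+L(nm)\big)=F'(y)$. That is,
\[
|c_m(y)+L(m)|\le\varepsilon\qquad(m\in N,\ y\in W).
\]
For $k\in G$ and $m\in N$ we have $kmk^{-1}\in N$ and $L(kmk^{-1})=L(m)$. Hence
\[
|c_k(my)-c_k(y)|=|c_{kmk^{-1}}(ky)-c_m(y)|\le2\varepsilon .
\]
Apply Lemma \ref{lem:baire} with $H=N\times\mathbb T$. Since $G$ is countable, we obtain a $G$-invariant residual set $W'$ and closed intervals $J_k$ of length at most $2\varepsilon$, with $c_k(W')\subset J_k$ for all $k$.

For $y\in W'$, equation \eqref{eq:cocycle} gives $c_{k^j}(y)/j\in J_k$ for all $j\ge1$. By (2) and homogeneity, this ratio tends to $-L(k)$. So $-L(k)\in J_k$, and $|c_k+L(k)|\le2\varepsilon$ on $W'$. Evaluating \eqref{eq:cocycle} at a point of $W'$ gives $|L(kl)-L(k)-L(l)|\le6\varepsilon$.
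\end{proof}

\subsection{Geodesic flows}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $x\in\G$ define
\[
F(x)=\limsup_{t\to\infty}\big(S_t\varphi(x)-\Lambda(o,g_tx)\big).
\]
The expression in parentheses is continuous in $t$, so $F$ is Borel. By \eqref{eq:tri}, the set $W$ where $F$ is finite is the lift of the set where $\limsup_t(S_t\varphi-B_t)$ is finite. It is non-meagre, because $\G\to\E$ is continuous and open.

For $s\in\R$ we have $F(x)=S_s\varphi(x)+F(g_sx)$. For $k\in\Gamma$, \eqref{eq:tri} and \eqref{eq:orbit} give
\[
\Lambda(o,kg_tx)=L(k)+\Lambda(o,g_tx)+O(\|L\|),
\]
so $F(kx)=F(x)-L(k)+O(\|L\|)$. Thus $W$ is invariant under $\Gamma\times\R$, and conditions (1) and (2) of Proposition \ref{prop:obstruction} hold. Lemma \ref{lem:geom}(3) supplies the transitivity, and the inequality follows.

Let $\mathcal R$ be the linear space of quasimorphisms having a potential on a residual invariant set. By Proposition \ref{prop:inverse}, it contains $\Per\varphi$ for every antisymmetric $\varphi$ with the Bowen property on all of $\E$.

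By \cite{Ols,Del}, there is an infinite normal subgroup $N$ such that $\Gamma/N$ is non-elementary hyperbolic: take the normal closure of a suitable power of an element of infinite order. By \cite{EF}, $\HQM(\Gamma/N)$ has infinite dimension. Let $\mathcal P$ be its pullback to $\Gamma$. If $L_0\in\mathcal P$ and $L\in\mathcal R$, then $L_0|_N=0$, so
\[
\|\delta L_0\|\le\|\delta(L-L_0)\|+6\|\delta(L|_N)\|\le7\|\delta(L-L_0)\| .
\]
Therefore $\mathcal P\cap\overline{\mathcal R}$ consists of homomorphisms, and has finite dimension. It follows that $\overline{\mathcal R}$ has infinite codimension.
\end{proof}

\subsection{Subshifts of finite type}
Let $G=\langle a,b\mid a^2,b^3\rangle$. Each element has a unique reduced expression, in which $a$ alternates with $b^{\pm1}$. The classical Rademacher function $\mathfrak r$ counts the letters $b$ minus the letters $b^{-1}$. When two reduced expressions are multiplied, letters cancel in inverse pairs, and then at most one merger $b^{\pm1}b^{\pm1}=b^{\mp1}$ occurs. So $\mathfrak r$ has defect at most $3$. Its homogenization $L$ has $L(ab)=1$ and $L(a)=L(b)=0$. Hence $\|\delta L\|>0$.

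\begin{proof}[Proof of Corollary B]
Let $\Sigma$ be the two-sided version of the subshift, with shift $\tau$. We may work there, since the projection to the one-sided shift is continuous and open.

Label the edges of the transition graph by elements $\lambda(ij)\in G$, in such a way that every element of $G$ is the product of the labels along some loop at a fixed vertex $p$. To see that this is possible, choose $p$ with two outgoing edges. Label them $a$ and $b$, and label all other edges $1$. Each of the two edges begins a simple cycle through $p$. These cycles have labels $a$ and $b$, which generate $G$ as a semigroup.

Put $\lambda_n(x)=\lambda(x_0x_1)\cdots\lambda(x_{n-1}x_n)$ and $\ell(x_0\ldots x_n)=\mathfrak r(\lambda_n(x))$. Then $\ell$ is a quasimorphism on words, and $\ell(x_0\ldots x_{n-1})-L(\lambda_n(x))$ is bounded. On $Y=\Sigma\times G$ consider the commuting actions
\[
h(x,g)=(\tau x,\,g\lambda(x_0x_1)),\qquad k(x,g)=(x,kg).
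\]
The homeomorphism $h$ is topologically transitive. Indeed, any two admissible words can be connected by a path through $p$, and inserting a loop at $p$ gives this path any label we wish.

Suppose that $\sup_n|S_n\varphi(x)-\ell(x_0\ldots x_{n-1})|$ is finite on a non-meagre set. Define
\[
F(x,g)=\limsup_{n\to\infty}\big(S_n\varphi(x)-L(g\lambda_n(x))\big).
\]
The set $W$ where $F$ is finite is Borel and non-meagre. We have
\[
F(h(x,g))=F(x,g)-\varphi(x),
\]
and $F(x,kg)$ is within $\|\delta L\|$ of $F(x,g)-L(k)$. So $W$ is invariant under both actions, and Proposition \ref{prop:obstruction} applies with $N=\{1\}$. It gives $\|\delta L\|=0$, a contradiction.

On the full shift on $\{0,1\}$ we may take $\lambda(0j)=a$ and $\lambda(1j)=b$. Up to a bounded error this gives the function $\ell$ described in the introduction. Every quasimorphism $\ell$ on the words of a full shift has an invariant probability $\mu$ with $\mu[w]\asymp e^{\ell(w)-P|w|}$ for some $P$; see \cite{Bar,Mum} or \cite[\S6.2]{CRH}. This measure is quasi-Bernoulli. If it were Gibbs for a Borel function $\varphi$, then after adding a constant to $\varphi$ the difference $S_n\varphi(x)-\ell(x_0\ldots x_{n-1})$ would be uniformly bounded. We have just excluded this.
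\end{proof}

\begin{remark}
A hypothesis of measurability is needed in Corollary B. By Lemma \ref{lem:zeta}, the pointwise limit of $\zeta_N$ along a non-principal ultrafilter is a bounded function whose Birkhoff sums are everywhere within $D$ of $f_n$.
\end{remark}

\section{The Central Limit Theorem}\label{sec:clt}

Here constants may depend on $\varphi$ and $\mu$. We use the following classical facts \cite{Bow73,BR}. There is a H\"older semi-conjugacy $\pi$ onto the geodesic flow from a suspension over a mixing subshift of finite type $(\Sigma,\tau)$, with positive H\"older roof $r$. It is built from sections whose diameters and return times are as small as we wish. The measure $\mu$ is the image of $(m\times ds)/\bar r$, where $m$ is the Gibbs measure of a H\"older function and $\bar r=\int r\,dm$.

Let $\mathcal F_n$ be the $\sigma$-algebra generated by the coordinates $x_i$ with $i\ge n$. By \cite[Chapter 1]{Bow75}, there is $\theta<1$ such that
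\begin{equation}\label{eq:psi}
|m(U\cap U')-m(U)m(U')|\le C\theta^{n-k}m(U)m(U')
\end{equation}
whenever $U$ depends only on $x_0,\dots,x_{k-1}$, $U'\in\mathcal F_n$ and $n\ge k$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Assume that $\int\varphi\,d\mu=0$, and let $Z$ be a $\mu$-full invariant set on which $\varphi$ has the Bowen property. Put $\Phi(x)=\int_0^{r(x)}\varphi(\pi(x,s))\,ds$, so that $\int\Phi\,dm=0$. The set $Z'=\{x:\pi(x,0)\in Z\}$ is shift invariant and has full measure.

\smallskip
\noindent\textbf{Step 1: reduction to words.}
If $x,y\in Z'$ agree on $[0,n)$, the corresponding orbit segments cross the same small sections. They therefore have lifts whose endpoints are uniformly close, and $|S_n\Phi(x)-S_n\Phi(y)|\le C$. For each word $w$ choose $x_w\in Z'\cap[w]$, and set $\ell(w)=S_{|w|}\Phi(x_w)$. Then $\ell$ is a quasimorphism on words, and $\ell_n(x)=\ell(x_0\ldots x_{n-1})$ is within $C$ of $S_n\Phi$ on $Z'$. Theorem \ref{thm:borel}, applied on the one-sided shift, gives a bounded $\mathcal F_0$-measurable $\psi$ with $|S_n\psi-\ell_n|\le C$ almost everywhere.

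\smallskip
\noindent\textbf{Step 2: the main estimate.}
Write $\ell_n=\sum_{k=1}^n(\ell_k-\ell_{k-1})$, with $\ell_0=0$. The $k$th term is bounded uniformly in $k$, and depends only on $x_0,\dots,x_{k-1}$. By \eqref{eq:psi}, its conditional expectation given $\mathcal F_n$ is within $C\theta^{n-k}$ of its mean. Since $\int\ell_n\,dm$ is bounded, summing over $k$ gives
\[
\sup_n\big\|\mathbb E_m(S_n\psi\mid\mathcal F_n)\big\|_{L^\infty}<\infty .
\]

\smallskip
\noindent\textbf{Step 3: the martingale.}
We now argue as in \cite{Gor} and \cite[\S9]{CRH}. Define the transfer operator on $\mathcal F_0$-measurable functions by $(\mathcal Lv)\circ\tau=\mathbb E_m(v\mid\mathcal F_1)$. By Step 2, the functions
\[
u_n=\mathcal L^nS_n\psi=\sum_{k=1}^n\mathcal L^k\psi
\]
are bounded in $L^\infty$. They satisfy $\mathcal L(\psi+u_n)=u_{n+1}$. A weak $L^2$ limit point $u$ of their Ces\`aro means is bounded, and satisfies $\mathcal L(\psi+u)=u$. So $v=\psi+u-u\circ\tau$ has $\mathcal Lv=0$. Thus $(v\circ\tau^n)$ is a bounded, stationary, ergodic sequence of reverse martingale differences, and $|S_nv-S_n\Phi|\le C$ almost everywhere.

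If $v=0$, the functions $S_t\varphi$ are uniformly bounded on a $\mu$-full invariant set. Then $\varphi$ is a coboundary, as in the proof of Theorem \ref{thm:iso}, and this is excluded. So $\int v^2\,dm>0$, and $S_nv/\sqrt n\to\mathcal N(0,\int v^2\,dm)$ under $m$ \cite{Gor}. For ergodic systems such a limit persists under every absolutely continuous probability \cite{Eag}, and in particular under $r\,dm/\bar r$.

\smallskip
\noindent\textbf{Step 4: return to the flow.}
Let $n(t)$ be the number of returns of $(x,s)$ to the base up to time $t$. Almost everywhere, $S_t\varphi(\pi(x,s))-S_{n(t)}v(x)$ is bounded and $n(t)/t\to1/\bar r$. Doob's inequality gives $\|\max_{k\le K}|S_kv|\|_{L^2}\le C\sqrt K$. Together with stationarity, this shows that $(S_{n(t)}v-S_{\lfloor t/\bar r\rfloor}v)/\sqrt t\to0$ in probability. The theorem follows with $\sigma^2=\int v^2\,dm/\bar r$.

Finally, suppose that the potential of $L$ is cohomologous to a constant $e$. Then $B_t^L-et$ is uniformly bounded on a dense set, hence everywhere. By \eqref{eq:B} we get $e=0$, and by Lemma \ref{lem:unique} we get $L=0$.
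\end{proof}

\end{document}
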